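\documentclass[12pt]{article}
\title{A short proof of the classification of\\ dp-minimal integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-star}{Theorem}
\newtheorem*{proposition-star}{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the classification of dp-minimal integral
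  domains due to d'Elb\'ee, Halevi and Johnson.  Its main assertion is
  that such a domain $R$ contains, with finite index, an ideal of a
  definable valuation overring.  We obtain the valuation by comparing
  the indices of $aR \cap R$ in $aR$ and in $R$, and the ideal from
  the Baldwin--Saxl lemma.  The argument also describes the dp-minimal
  expansions of a field by an additive subgroup.
\end{abstract}

\section{Introduction}
An integral domain is dp-minimal when it has dp-rank $1$ in the
language of rings; Section~\ref{S:pre} spells this out.  Johnson
determined the dp-minimal fields and valuation rings in \cite{Joh23},
and the dp-minimal Noetherian domains in \cite{JohNoeth}.  D'Elb\'ee
and Halevi \cite{DH21} proved that dp-minimal domains are local, and
characterized the valuation rings among them.  Building on these
papers, the three authors together settled the general case.

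\begin{theorem-star}[d'Elb\'ee--Halevi--Johnson \cite{DHJ}]
  An integral domain $R$ with fraction field $K$ is dp-minimal exactly
  when it is of one of these kinds:
  \begin{enumerate}
  \item a dp-minimal field;
  \item a dp-minimal valuation ring;
  \item the inverse image in $\Oo$ of a finite subring $R_0 \subseteq
    \Oo/I$, where $\Oo$ is a valuation subring of $K$, dp-minimal as a
    pure ring, and $I$ is a proper ideal of $\Oo$.
  \end{enumerate}
  In case (3) one can take $\Oo$, $I$ and $R_0$ to be definable in $R$.
\end{theorem-star}

The purpose of this note is to give a much shorter proof of the whole
statement.  That rings of the third kind are dp-minimal is
Proposition~\ref{P:construction}, where we follow \cite{DHJ}.  The new
part is the proof of the converse, Theorem~\ref{T:main}.  This
direction takes up most of \cite{DHJ}; here it is derived from the
definition of dp-minimality by two elementary lemmas.

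\begin{example}
  Let $\Oo$ be the ring of integers of $\Qq_2(\sqrt 5)$, with residue
  field $\Ff_4$.  The inverse image of $\Ff_2$ is $\Zz_2[\sqrt 5]$, a
  ring of the third kind which has index $2$ in $\Oo$.  If instead
  $\Oo$ is a non-trivial valuation ring of an algebraically closed
  field of characteristic $p>0$, with maximal ideal $\mm$, then $\Ff_p
  + \mm$ is a ring of the third kind which has infinite index in
  $\Oo$.  These two situations require separate arguments in
  \cite{DHJ}, but not here.
\end{example}

The construction of the valuation does not use that $R$ is closed
under multiplication, so it also gives the following.

\begin{proposition-star}[Proposition~\ref{P:subgroups}]
  If $A$ is an additive subgroup of a field $K$ and $(K,+,\cdot,A)$ is
  dp-minimal, then there is a definable valuation ring $\Oo$ of $K$
  such that $A$ contains a definable $\Oo$-submodule of $K$ with
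  finite index.
\end{proposition-star}

\subsection{Outline of the proof}
Let $R$ be a dp-minimal domain.  Dp-minimality gives a single integer
$N$ such that, for each $a \in K^\times$, the smaller of the indices
$[aR : aR \cap R]$ and $[R : aR \cap R]$ is at most $N$.  Consider
\[
  S = \{a \in K^\times : [aR : aR \cap R] \le [R : aR \cap R]\}.
\]
This set contains $a$ or $a^{-1}$ for every $a \in K^\times$, and a
count of indices shows that it is closed under multiplication.  For $a
\in S$ the ideal $R \cap a^{-1}R$ has index at most $N$ in $R$.  By
the Baldwin--Saxl lemma, the intersection $I$ of all these ideals
still has finite index.  Since $SI \subseteq I$, the ring $\Oo = \{a
\in K : aI \subseteq I\}$ is a valuation ring, and $(\Oo, I, R/I)$ is
the required triple.

The idea of finding a valuation ring as the multiplier ring of an
ideal is taken from \cite[Proposition~3.14]{DH21} and
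\cite[Section~4.3]{DHJ}.  There the ideal is a connected component.
In \cite{DHJ} it is $R^{00}$, whose multiplier ring consists of the
$a$ for which $[aR : aR \cap R]$ is finite.  That ring need not be
definable.  Accordingly, \cite{DHJ} uses the classification of
dp-minimal fields to split into three cases, and in the hardest of
them proves that $R^{00}$ is definable by an analysis of hypothetical
``rogue domains''.  Our change is to ask which of the two indices is
\emph{smaller}, rather than whether one of them is finite.  This makes
the index bounded from the outset.  As a result we need no connected
components, no classification of dp-minimal or locally compact fields,
and no result from \cite{DH21} or \cite{DHJ}.

The two tools, proved in Section~\ref{S:tools}, are both classical:
\begin{itemize}
\item Subsection~\ref{ss:bounds} contains the uniform form of the
  almost comparability of definable subgroups (compare
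  \cite[proof of 4.31]{Sim15} and \cite[Proposition~4.5]{CKS}),
  together with the case of the Baldwin--Saxl lemma \cite{BS76} that
  we need.
\item Subsection~\ref{ss:compare} shows that comparing subgroups by
  index is transitive.  For commensurable subgroups this is the
  familiar multiplicativity of the generalized index $[A : A \cap
  B]/[B : A \cap B]$.
\end{itemize}

\section{Preliminaries}\label{S:pre}
\subsection{Notation}
All rings are commutative and unital.  A subring $\Oo$ of a field $K$
is a \emph{valuation ring of $K$} if it contains $a$ or $a^{-1}$ for
each $a \in K^\times$; the case $\Oo = K$ is allowed.  For an additive
subgroup $I$ of $K$, the set $(I:I) = \{a \in K : aI \subseteq I\}$ is
a subring of $K$.  Indices of subgroups take values in $\{1,2,\ldots\}
\cup \{\infty\}$.

The field $K = \Frac(R)$ is interpreted in the domain $R$ in the usual
way.  Thus $X \subseteq K$ is definable in $R$ when $\{(r,s) \in R^2 :
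s \ne 0,\ r/s \in X\}$ is.  No structure is assumed to be saturated.

\subsection{Dp-minimality}
Let $M$ be a one-sorted structure.  A family of subsets of $M$ is
\emph{uniformly definable} if there is one formula $\phi(x,y)$ such
that every member equals $\phi(M,b)$ for some tuple $b$ from $M$.  An
\emph{$n$-grid} consists of sets $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ and
points $g_{ij}$, for $1 \le i,j \le n$, such that
\[
  g_{ij} \in X_k \iff k = i, \qquad\qquad g_{ij} \in Y_k \iff k = j.
\]
The structure $M$ is \emph{dp-minimal} if it is infinite and, for each
uniformly definable family $\Fam$ of subsets of $M$, there is a bound
on the $n$ for which an $n$-grid can be formed with sets from $\Fam$.

By compactness, this is the usual requirement, used in \cite{DHJ},
that $M$ be infinite and that no elementary extension contain an
ict-pattern of depth $2$ in one variable.  (Using one family for both
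rows of the pattern loses nothing, as the union of two uniformly
definable families is uniformly definable.)  Dp-minimality depends
only on the theory of $M$, and it implies NIP
\cite[Section~4.2]{Sim15}.

\begin{remark}\label{R:inject}
  Let $M$ be dp-minimal, and let $M'$ be an infinite structure
  interpreted in $M$ whose universe has a definable injection into
  $M$.  Then $M'$ is dp-minimal, because the injection carries
  uniformly definable families to uniformly definable families, and
  $n$-grids to $n$-grids.
\end{remark}

\section{Dp-minimality of the construction}\label{S:construction}
A subset of $M^k$ is \emph{externally definable} if it is the
intersection with $M^k$ of a set definable, with parameters, in an
elementary extension of $M$.  Adding a predicate for each such set
gives the \emph{Shelah expansion} $M^{Sh}$.  We quote Shelah's theorem
about it, which will not be used in Section~\ref{S:tools} or in
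Theorem~\ref{T:main}.

\begin{fact}[{\cite{She09}; see \cite[Section~3.3]{Sim15}}]\label{F:shelah}
  If $M$ is NIP, then every subset of $M^k$ definable in $M^{Sh}$ is
  externally definable in $M$.
\end{fact}

It follows that \emph{$M^{Sh}$ is dp-minimal whenever $M$ is}, as
observed in \cite[Observation~3.8]{OU11}.  Indeed, let $\Fam$ be
uniformly definable in $M^{Sh}$ by $\phi(x,y)$.  Applying
Fact~\ref{F:shelah} to $\phi$, we find a uniformly definable family
$\Fam'$ in some $M' \succeq M$ such that each member of $\Fam$ is $X
\cap M$ for some $X \in \Fam'$.  An $n$-grid from $\Fam$ gives an
$n$-grid from $\Fam'$ with the same points, so $n$ is bounded.

The next statement is essentially \cite[Proposition~3.2]{DHJ}.

\begin{proposition}\label{P:construction}
  Let $\Oo$ be a dp-minimal valuation ring and let $R$ be an infinite
  subring which contains an ideal $I$ of $\Oo$ with finite index.
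  Then $R$ is dp-minimal.
\end{proposition}
\begin{proof}
  The set of divisibility conditions
  \[
    \{x \mid a : a \in I\} \cup \{x \nmid b : b \in \Oo \setminus I\}
  \]
  is finitely satisfiable in $\Oo$: every non-empty finite subset of
  $I$ has a member dividing all the others, and a member of $I$
  divides nothing outside $I$.  If $c$ satisfies these conditions in
  an elementary extension, then $I = \{y \in \Oo : c \mid y\}$.  So
  $I$ is externally definable.  Being a finite union of cosets of $I$,
  the ring $R$ is definable in the dp-minimal structure $\Oo^{Sh}$,
  and Remark~\ref{R:inject} applies.
\end{proof}

\section{Tools}\label{S:tools}
For subgroups $A, B$ of an abelian group, put
\[
  d(A,B) = [A : A \cap B].
\]

\subsection{Uniformly definable subgroups}\label{ss:bounds}
\begin{lemma}\label{L:bounds}
  Let $(G,+,\ldots)$ be a dp-minimal expansion of an abelian group,
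  and let $\Hh$ be a non-empty uniformly definable family of
  subgroups of $G$.
  \begin{enumerate}
  \item There is an integer $N$ such that $\min\{d(A,B), d(B,A)\} \le
    N$ for all $A, B \in \Hh$.
  \item Let $A$ be a subgroup of $G$ and $N$ an integer.  If every
    member of $\Hh$ is a subgroup of $A$ of index at most $N$, then
    $\bigcap \Hh$ has finite index in $A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textit{1.} Suppose that $d(A,B)$ and $d(B,A)$ are both at least
  $n$.  Choose $a_1,\ldots,a_n \in A$ distinct modulo $B$, and
  $b_1,\ldots,b_n \in B$ distinct modulo $A$.  The sets $X_i = a_i +
  B$ and $Y_j = b_j + A$, with the points $a_i + b_j$, form an
  $n$-grid.  The cosets of members of $\Hh$ are uniformly definable,
  so $n$ is bounded independently of $A$ and $B$.

  \textit{2.} Call a list $H_1,\ldots,H_m \in \Hh$ \emph{irredundant}
  if for each $i$ there is $g_i \in G \setminus H_i$ lying in $H_k$
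  for all $k \ne i$.  If such a list has length $m \ge 2n$, then the
  sets $X_i = G \setminus H_i$ and $Y_j = G \setminus H_{n+j}$, with
  the points $g_i + g_{n+j}$ for $1 \le i,j \le n$, form an $n$-grid.
  The complements of members of $\Hh$ are uniformly definable, so the
  length of irredundant lists is bounded by some $r$.

  Any finite list can be shortened to an irredundant one without
  changing its intersection.  Hence every intersection of finitely
  many members of $\Hh$ has index at most $N^r$ in $A$.  Choose such
  an intersection $J$ of largest index.  Then $J \cap H = J$ for every
  $H \in \Hh$, and so $\bigcap \Hh = J$.
\end{proof}

\subsection{Comparing subgroups by index}\label{ss:compare}
Write $A \preccurlyeq B$ if $d(A,B)$ is finite and $d(A,B) \le d(B,A)$.

\begin{lemma}\label{L:transitive}
  The relation $\preccurlyeq$ on the subgroups of an abelian group is
  transitive.
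\end{lemma}
\begin{proof}
  Suppose $A \preccurlyeq B \preccurlyeq C$, and let $D = A \cap B
  \cap C$.  Multiplying $d(A,B) \le d(B,A)$ by $[A \cap B : D]$, and
  $d(B,C) \le d(C,B)$ by $[B \cap C : D]$, we get
  \[
    [A : D] \le [B : D] \le [C : D].
  \]
  The first term is finite, since $[A : D] = d(A,B)\,[A \cap B : D]
  \le d(A,B)\, d(B,C)$.  Hence its factors $d(A,C)$ and $e = [A \cap C
  : D]$ are finite.  Dividing $[A : D] \le [C : D]$ by $e$ gives
  $d(A,C) \le d(C,A)$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\begin{theorem}\label{T:main}
  Let $R$ be a dp-minimal integral domain with fraction field $K$.
  There are a dp-minimal valuation ring $\Oo$ of $K$ and an ideal $I$
  of $\Oo$ such that $I \subseteq R \subseteq \Oo$ and $R/I$ is
  finite.  Both $\Oo$ and $I$ are definable in $(R,+,\cdot)$ without
  parameters.
\end{theorem}
\begin{proof}
  Multiplication by an element of $K^\times$ is an automorphism of
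  $(K,+)$, so it preserves $d$ and $\preccurlyeq$.  Let $N$ be given
  by Lemma~\ref{L:bounds}(1) for the family of principal ideals of
  $R$.  If $a = r/s$ with $r,s \in R \setminus \{0\}$, then
  multiplication by $s$ takes the pair $(aR,R)$ to $(rR,sR)$.
  Therefore
  \begin{equation}\label{E:bound}
    \min\{d(aR,R),\, d(R,aR)\} \le N \quad \text{for all } a \in K^\times.
    \tag{$*$}
  \end{equation}
  Define
  \[
    S = \{a \in K^\times : aR \preccurlyeq R\}, \qquad
    H_a = \{x \in R : ax \in R\}.
  \]
  Then $1 \in S$, and $S$ has the following four properties.
  \begin{itemize}
  \item[(a)] \emph{For each $a \in K^\times$, either $a \in S$ or
    $a^{-1} \in S$.}  By \eqref{E:bound} we have $aR \preccurlyeq R$
    or $R \preccurlyeq aR$, and the latter gives $a^{-1}R \preccurlyeq
    R$.
  \item[(b)] \emph{$S$ is closed under multiplication.}  If $a,b \in
    S$, then $abR \preccurlyeq aR \preccurlyeq R$, and
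    Lemma~\ref{L:transitive} applies.
  \item[(c)] \emph{If $a \in S$, then $[R : H_a] \le N$.}  Since $aH_a
    = aR \cap R$, this index is $d(aR,R)$, which is the minimum in
    \eqref{E:bound}.
  \item[(d)] \emph{$S$ is definable without parameters.}  By
    \eqref{E:bound}, an element $a \in K^\times$ lies in $S$ if and
    only if $d(aR,R) \le k \le d(R,aR)$ for some $k \in
    \{1,\ldots,N\}$.  For each $k$ this is a first-order condition.
  \end{itemize}
  Now put
  \[
    I = \bigcap_{a \in S} H_a = \{x \in K : Sx \subseteq R\},
    \qquad \Oo = (I : I).
  \]
  By (d), both are definable without parameters.  The $H_a$ are
  uniformly definable ideals of $R$, since $H_{r/s} = \{x \in R : s
  \mid rx\}$.  By (c) and Lemma~\ref{L:bounds}(2), $I$ is an ideal of
  finite index in $R$.  In particular $I \subseteq R \subseteq \Oo$,
  and $I$ is an ideal of $\Oo$.

  If $a \in S$ and $x \in I$, then $Sax \subseteq Sx \subseteq R$ by
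  (b), so $ax \in I$.  Thus the ring $\Oo$ contains $S$, and by (a) it
  is a valuation ring of $K$.

  Finally, $R$ is infinite and $R/I$ is finite, so $I$ contains some
  $c \ne 0$.  The map $x \mapsto cx$ is a definable injection of $\Oo$
  into $R$.  Hence $\Oo$ is dp-minimal by Remark~\ref{R:inject}.
\end{proof}

\begin{proof}[Proof of the classification]
  Let $R$ be dp-minimal, and take $\Oo$ and $I$ from
  Theorem~\ref{T:main}.  If $R$ is not of kind (1) or (2), then $R \ne
  \Oo$, so $I$ is a proper ideal of $\Oo$.  Then $R$ is the inverse
  image of the finite subring $R_0 = R/I$ of $\Oo/I$, and $\Oo$, $I$,
  $R_0$ are definable.

  Conversely, rings of kinds (1) and (2) are dp-minimal by definition.
  A ring $R$ of kind (3) is infinite, since its fraction field
  contains the infinite ring $\Oo$.  It is therefore dp-minimal by
  Proposition~\ref{P:construction}.

  The definability clause remains to be checked only when $R$ is of
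  kind (3) and is also a valuation ring.  Then $R$ has a proper ideal
  of finite index, so its maximal ideal $\mm$ has finite index, and
  the definable triple $(R,\mm,R/\mm)$ will do.
\end{proof}

\section{Remarks on the valuation and on additive subgroups}\label{S:remarks}
We end with two by-products of the proof.  The first identifies the
valuation ring that it produces.

\begin{remark}
  Keep the notation of the proof of Theorem~\ref{T:main}.  Let $J$ be
  any subgroup of finite index in $R$, and let $a \in (J:J)$ be
  non-zero.  Then $aJ \subseteq aR \cap R$ and $[aR : aJ] = [R : J]
  \le [R : aJ]$.  Dividing by the finite number $[aR \cap R : aJ]$
  shows that $a \in S$.  Taking $J = I$, we obtain
  \[
    \Oo = \{a \in K : [aR : aR \cap R] \le [R : aR \cap R]\},
  \]
  and so $I$ is the conductor $\{x \in K : x\Oo \subseteq R\}$.
  Taking for $J$ the ideal in any other presentation of $R$ as a ring
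  of kind (3), we see that the valuation ring of that presentation is
  contained in $\Oo$.
\end{remark}

The second concerns arbitrary additive subgroups.  It strengthens the
result, proved at the end of \cite[Section~6]{DHJ}, that a dp-minimal
expansion of a field by an infinite proper additive subgroup defines a
non-trivial valuation.

\begin{proposition}\label{P:subgroups}
  For an additive subgroup $A$ of a field $K$, the following are
  equivalent.
  \begin{enumerate}
  \item $(K,+,\cdot,A)$ is dp-minimal.
  \item There are a valuation ring $\Oo$ of $K$ with $(K,+,\cdot,\Oo)$
    dp-minimal, and an $\Oo$-submodule $I$ of $K$, such that $I
    \subseteq A$ and $A/I$ is finite.
  \end{enumerate}
  When these hold, $\Oo$ and $I$ can be taken definable without
  parameters in $(K,+,\cdot,A)$.  If $A$ is infinite and $A \ne K$,
  then $\Oo \ne K$.
\end{proposition}
\begin{proof}
  Assume (1).  Lemma~\ref{L:bounds}(1), for $G = K$ and the family
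  $\{aA : a \in K^\times\}$, gives \eqref{E:bound} with $A$ in place
  of $R$.  Put $S = \{a \in K^\times : aA \preccurlyeq A\}$ and $H_a =
  A \cap a^{-1}A$.  The proofs of (a)--(d) used only \eqref{E:bound}
  and the fact that $R$ is a definable additive subgroup, so (a)--(d)
  hold for $A$.  By (c) and Lemma~\ref{L:bounds}(2), the group $I =
  \bigcap_{a \in S} H_a$ has finite index in $A$.  By (b) the ring
  $\Oo = (I:I)$ contains $S$, so it is a valuation ring by (a).  By
  (d) both $I$ and $\Oo$ are definable without parameters, and in
  particular $(K,+,\cdot,\Oo)$ is dp-minimal.

  Assume (2).  The conditions $\{a \in x\Oo : a \in I\} \cup \{b
  \notin x\Oo : b \in K \setminus I\}$ are finitely satisfiable, for
  the reason given in Proposition~\ref{P:construction}.  So $I$ is
  externally definable in $(K,+,\cdot,\Oo)$.  Then $A$ is definable in
  the Shelah expansion, which is dp-minimal, and (1) follows.

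  Lastly, if $\Oo = K$ then $I$ is $0$ or $K$, so $A$ is finite or
  equal to $K$.
\end{proof}

\end{document}
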